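# A short proof of local stationarity for harmonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudnikova and Spohn proved that a harmonic crystal with mixing random initial data, varying on the length scale $\varepsilon^{-1}$, is locally Gaussian and stationary at times of order $\varepsilon^{-1}$. The local covariance is transported along the group velocities. We give a short, self-contained proof under weaker hypotheses. Both the covariance formula and the central limit theorem follow from one elementary fact: the $\ell^2$ mass of a wave, plotted against $x/t$, converges to the distribution of its group velocity. No dispersive estimate is used.

## 1. Introduction

### Previous results

Dobrushin, Pellegrinotti, Suhov and Triolo [DPST] derived the hydrodynamic limit of the scalar harmonic chain. Dudnikova, Komech and Spohn [DKS] proved convergence to a Gaussian measure for spatially homogeneous data, in any dimension and with any number of components. The general theorem for slowly varying data is due to Dudnikova and Spohn [DS]. Their proof has two parts.

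* **Covariance** ([DS, §4]). The Green function is cut off near a critical set and estimated by stationary phase. Space is divided into cubes of side $\varepsilon^{-\beta}$. This leads to $d$ nested singular oscillatory integrals, which are evaluated with lemmas from [DPST]. At two points the extension of those lemmas to $d>1$ is not written out.
* **Gaussianity** ([DS, §§6–9]). The stationary phase bounds are combined with a partition into rooms of width $t/\log t$ and corridors of width $t^{1-\delta}$, and Lindeberg's condition is verified.

Dudnikova later treated the half-space and longer time scales with the same tools [D1, D2]. For deterministic data, the transport equation was derived by Wigner measure methods in [M, HLTT]. Those results are averaged over the macroscopic position and do not concern the law of the field. I know of no simpler proof of the theorem of [DS] than the original.

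### What is new

The contribution is the proof. It yields all three limit theorems of [DS]: convergence of the covariance (Theorem 4.1 there), convergence of the Wigner matrix (§3.3), and local stationarity (§3.4). It uses no stationary phase, no cutoff in Fourier space, no pointwise bound on the Green function at large times, and no intermediate length scale.

No lemma is imported from the papers above. The tools are textbook ones: Parseval's identity, the Riemann–Lebesgue lemma, the theorems of Lévy and Prokhorov, and the fact that a nonzero real-analytic function on a connected open set vanishes only on a null set.

The argument also needs less. The Hessian condition of [DS] is replaced by the absence of flat bands, no mixing rate is required, and the initial profile need only be continuous. Section 7 checks that the hypotheses of [DS] imply ours, and shows that our condition on the bands is necessary.

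### Borrowed ideas

The computation in Lemma 2 comes from the weak limit theorems for quantum walks [GJS, GoJS]. For one band in one dimension it is Gottlieb's [G]. Section 5 uses Bernstein's blocks [B], here a fixed number of macroscopic ones, and Lyapunov's third-moment estimate. Moving the dynamics onto the test function, the $\ell^2$ bound (6) and the tightness argument are as in [DKS, DS]. The absence of flat bands appears as a hypothesis in [LL].

## 2. Setting and theorem

We write $\hat f(\theta)=\sum_{x\in\mathbb Z^d}f(x)e^{ix\cdot\theta}$, and $d\theta$ is normalized Lebesgue measure on $\mathbb T^d$. The norm of a vector or matrix is $|\cdot|$, and the $\ell^2$ or $L^2$ norm is $\|\cdot\|$. A star is the conjugate transpose, a bar is the entrywise conjugate, and $[\cdot]$ is the coordinatewise floor.

### The crystal

The displacements $u(x,t)\in\mathbb R^n$, $x\in\mathbb Z^d$, satisfy $\ddot u=-V*u$. We assume conditions E1–E3 and E6 of [DS]:

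**(E)** The real $n\times n$ matrices $V(x)$ decay exponentially, $V(-x)=V(x)^T$, $\hat V\ge0$, and $|\hat V^{-1}|\in L^1(\mathbb T^d)$.

The column vector $Y(\cdot,t)=(u,\dot u)$ with initial value $Y$ is $U(t)Y=G_t*Y$, where
$$\hat G_t=e^{tA},\qquad A=\begin{pmatrix}0&1\\-\hat V&0\end{pmatrix}.$$
For fixed $t$ the kernel $G_t$ is real and rapidly decreasing, because $\hat V$ is real-analytic. So $U(t)$ is bounded on each space $\mathcal H_\alpha$ with norm $\|Y\|_\alpha^2=\sum_x(1+|x|^2)^\alpha|Y(x)|^2$.

### The bands

Let $s$ be the largest number of distinct eigenvalues of $\hat V(\theta)$ as $\theta$ varies. This number is attained exactly where $1,\hat V,\dots,\hat V^{s-1}$ are linearly independent, that is, where the Gram determinant $\Delta=\det(\operatorname{tr}\hat V^{i+j})_{0\le i,j<s}$ is nonzero. Both $\Delta$ and $\det\hat V$ are analytic and not identically zero. Hence
$$O=\{\theta:\ \Delta(\theta)\det\hat V(\theta)\neq0\}$$
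is open and has full measure.

On $O$ write $\Omega=\hat V^{1/2}=\sum_{\sigma=1}^s\omega_\sigma\Pi_\sigma$, with $0<\omega_1<\dots<\omega_s$ and spectral projections $\Pi_\sigma$. These functions are analytic on $O$. Indeed, the eigenvalues cannot split locally, because $s$ is maximal. So $\Pi_\sigma$ is locally the integral of the resolvent of $\hat V$ over a fixed circle, and $\omega_\sigma^2=\operatorname{tr}(\hat V\Pi_\sigma)/\operatorname{tr}\Pi_\sigma$.

For $k=(\sigma,\pm)$ put
$$\lambda_k=\pm\omega_\sigma,\qquad P_k=\frac12\begin{pmatrix}\Pi_\sigma&\mp i\omega_\sigma^{-1}\Pi_\sigma\\ \pm i\omega_\sigma\Pi_\sigma&\Pi_\sigma\end{pmatrix}.$$
Then $\sum_kP_k=1$, $P_kP_l=\delta_{kl}P_k$ and $AP_k=i\lambda_kP_k$. Also $\omega_\sigma^{-2}\le|\hat V^{-1}|\in L^1$. Therefore
$$\hat G_t=\sum_ke^{it\lambda_k}P_k,\qquad P_k\in L^2(\mathbb T^d).\tag{1}$$

In place of conditions E4 and E5 of [DS] we assume only:

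**(N)** For $k\ne l$, the function $\lambda_k-\lambda_l$ is not constant on any nonempty open subset of $O$.

Taking $k=(\sigma,+)$ and $l=(\sigma,-)$ shows that (N) excludes flat bands.

### The initial data

For each $\varepsilon>0$, the initial value $Y$ is a centered $\mathbb R^{2n}$-valued random field with covariance $Q_\varepsilon(x,x')=\mathbb E\,Y(x)Y(x')^T$. Test functions take values in row vectors, and $\langle\phi,Y\rangle=\sum_x\phi(x)Y(x)$. In the following conditions $g$, $R$, $\eta$ and $C$ do not depend on $\varepsilon$.

**(A1)** $|Q_\varepsilon(x,x-z)|\le g(z)$, where $\sum_zg(z)<\infty$.

**(A2)** For each $z$, $\sup_x|Q_\varepsilon(x,x-z)-R(\varepsilon x,z)|\to0$ as $\varepsilon\to0$, where $R(\cdot,z)$ is continuous on $\mathbb R^d$.

**(A3)** If $\phi,\phi'$ are real and have finite supports at distance at least $\rho$, then
$$\big|\mathbb Ee^{i\langle\phi+\phi',Y\rangle}-\mathbb Ee^{i\langle\phi,Y\rangle}\,\mathbb Ee^{i\langle\phi',Y\rangle}\big|\le\eta(\rho),$$
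where $\eta(\rho)\to0$ as $\rho\to\infty$.

**(A4)** $\mathbb E|\langle\phi,Y\rangle|^3\le C\|\phi\|^3$ for real, finitely supported $\phi$.

By (A1), $Y\in\mathcal H_\alpha$ almost surely for $\alpha<-d/2$. By (A1) and (A2), $|R(r,z)|\le g(z)$. So $\hat R(r,\theta)=\sum_zR(r,z)e^{iz\cdot\theta}$ is bounded and continuous.

### The limit

Fix $r\in\mathbb R^d$ and $\tau\in\mathbb R$. Define $q$ by its Fourier transform, which is integrable by (1):
$$\hat q(\theta)=\sum_kP_k(\theta)\,\hat R\big(r-\tau\nabla\lambda_k(\theta),\theta\big)\,P_k(\theta)^*.\tag{2}$$
Introduce the $n\times2n$ matrices $B_\pm=2^{-1/2}(\Omega^{1/2},\ \mp i\Omega^{-1/2})$ and set
$$W(\theta)=\sum_\sigma\Pi_\sigma B_+\,\hat R\big(r-\tau\nabla\omega_\sigma(\theta),\theta\big)\,B_+^*\Pi_\sigma .$$
This is the matrix $W^{\rm p}(\tau;r,\theta)$ of [DS]. Its $\sigma$-th term is constant along the characteristics of the transport equation $\partial_\tau f+\nabla\omega_\sigma\cdot\nabla_rf=0$.

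Finally, let $a=2^{-1/2}(\Omega^{1/2}u+i\Omega^{-1/2}\dot u)$, with $\Omega^{\pm1/2}$ acting by convolution. These convolutions converge in mean square, as shown in Section 4.

**Theorem.** *Assume (E), (N), (A1) and (A2). Let $m=m_\varepsilon\in\mathbb Z^d$ and $t=t_\varepsilon\in\mathbb R$ satisfy*
$$\varepsilon m\to r,\qquad\varepsilon t\to\tau,\qquad|t|\to\infty\qquad(\varepsilon\to0),$$
*and put $X_\varepsilon(x)=Y(m+x,t)$.*

**(a) Covariance.** *For all $x,x'$, we have $\mathbb E\,X_\varepsilon(x)X_\varepsilon(x')^T\to q(x-x')$.*

**(b) Local stationarity.** *Assume also (A3) and (A4), and let $\alpha<-d/2$. The law of $X_\varepsilon$ converges weakly on $\mathcal H_\alpha$ to the centered Gaussian measure with covariance $q(x-x')$. This measure is invariant under lattice translations and under the flow $U$.*

**(c) Wigner matrix.** *As distributions on $\mathbb T^d$,*
$$\sum_ye^{iy\cdot\theta}\;\mathbb E\,\bar a([r/\varepsilon+y/2],t)\,a([r/\varepsilon-y/2],t)^T\longrightarrow W(\theta).$$
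*The same sum with $a$ in place of $\bar a$ tends to $0$. Moreover, the $n\times n$ blocks of $\hat q$ satisfy*
$$\Omega\hat q^{00}=\Omega^{-1}\hat q^{11}=\tfrac12\big(W(\theta)+\overline{W(-\theta)}\big),\qquad \hat q^{01}=-\hat q^{10}=-\tfrac i2\big(W(\theta)-\overline{W(-\theta)}\big).\tag{3}$$

The results of [DS] are the case $m=[r/\varepsilon]$, $t=\tau/\varepsilon$, $\tau\ne0$. The case $\tau=0$ covers the times $\varepsilon^{-\gamma}$, $0<\gamma<1$, which are discussed in [DS, D1, D2]. Formula (2) agrees with [D2, §3.1]. In the arXiv version of [DS], formula (4.1) lacks a factor $i$ in front of $\mathbf M^\sigma_-$.

In the proofs, limits are taken along an arbitrary sequence.

## 3. Where a wave goes

We first record two consequences of (N).

**Lemma 1.**

1. *If $k\neq l$ and $h\in L^1(\mathbb T^d)$, then $\int e^{it(\lambda_k-\lambda_l)}h\,d\theta\to0$ as $|t|\to\infty$.*
2. *For every $k$ and every $c\in\mathbb R^d$, the set $\{\nabla\lambda_k=c\}$ is null.*

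*Proof.* 1. Let $\Lambda=\lambda_k-\lambda_l$. By (N) and analyticity, $\nabla\Lambda\ne0$ almost everywhere. Near any point where $\nabla\Lambda\neq0$, the function $\Lambda$ can be taken as a coordinate, so preimages of null sets under $\Lambda$ are null. The image of $h\,d\theta$ under $\Lambda$ therefore has an integrable density, and the Riemann–Lebesgue lemma applies.

2. Otherwise, by analyticity, $\lambda_k(\theta)=c\cdot\theta+b$ on some ball. Then $\det\big(\hat V(\theta)-(c\cdot\theta+b)^2\big)$ vanishes on that ball, and hence on all of $\mathbb R^d$. Since $\hat V$ is bounded, $c=0$. This gives a flat band, contrary to (N). ∎

Given row-vector-valued functions $h_k\in L^2(\mathbb T^d)$, define the *wave with amplitudes $h_k$* by
$$\hat\phi_t=\sum_ke^{it\lambda_k}h_k .$$
It satisfies $\|\phi_t\|\le\sum_k\|h_k\|$ for all $t$. Its *velocity distribution* is the finite measure $\nu$ on $\mathbb R^d$ given by
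$$\int f\,d\nu=\sum_k\int f(\nabla\lambda_k)\,|h_k|^2\,d\theta .$$
By Lemma 1(2), $\nu$ has no atoms.

**Lemma 2.** *As $|t|\to\infty$,*
$$\nu_t:=\sum_x|\phi_t(x)|^2\,\delta_{x/t}\longrightarrow\nu\quad\text{weakly}.\tag{4}$$
*More generally, let $\phi'_t$ be a wave with amplitudes $h'_k$. Let $F_t$ be uniformly bounded matrix-valued functions on $\mathbb R^d$ that converge locally uniformly to a continuous function $F$. Then*
$$\sum_x\phi_t(x)\,F_t(x/t)\,\phi'_t(x)^*\longrightarrow\sum_k\int h_k\,F(\nabla\lambda_k)\,h_k'^{\,*}\,d\theta.\tag{5}$$

*Proof.* Expanding in components, we may assume that all functions are scalar. By Parseval's identity, the characteristic function of $\nu_t$ at $\xi\in\mathbb R^d$ is
$$\int\hat\phi_t(\theta+\xi/t)\,\overline{\hat\phi_t(\theta)}\,d\theta=\sum_{k,l}\int e^{it(\lambda_k-\lambda_l)(\theta)}\Big\{e^{it(\lambda_k(\theta+\xi/t)-\lambda_k(\theta))}\,h_k(\theta+\xi/t)\Big\}\,\overline{h_l(\theta)}\,d\theta .$$
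The exponential inside the braces has modulus one and tends to $e^{i\xi\cdot\nabla\lambda_k}$ on $O$. Translation is continuous in $L^2$. So the expression in braces tends to $e^{i\xi\cdot\nabla\lambda_k}h_k$ in $L^2$, and we may replace it by this limit.

The terms with $k\ne l$ then tend to $0$ by Lemma 1(1). The terms with $k=l$ add up to the characteristic function of $\nu$. Lévy's continuity theorem gives (4).

In particular the $\nu_t$ are tight, so $\int F_t\,d\nu_t\to\int F\,d\nu$. This is (5) for $h'=h$. Both sides of (5) are sesquilinear in $(h,h')$, so polarization gives the general case. ∎

## 4. The covariance

By (A1) and the Cauchy–Schwarz inequality,
$$\mathbb E|\langle\phi,Y\rangle|^2\le\sum_zg(z)\sum_x|\phi(x)|\,|\phi(x-z)|\le C\|\phi\|^2.\tag{6}$$
So $\langle\phi,Y\rangle$ converges in mean square for every $\phi\in\ell^2$.

For a complex test function $\psi$, put
$$Z(\psi):=\sum_x\psi(x)\,Y(m-x,t)=\sum_x\phi_t(x)\,Y(m-x),\qquad\phi_t=\psi*G_t.\tag{7}$$
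The identity is clear for finitely supported $\psi$. For fixed $t$ the map $\psi\mapsto\psi*G_t$ is bounded on $\ell^2$. So by (6), both series converge in mean square and agree for all $\psi\in\ell^2$.

Call $\psi\in\ell^2$ *admissible* if $h_k:=\hat\psi P_k\in L^2$ for all $k$. By (1), every finitely supported $\psi$ is admissible. Also by (1), if $\psi$ is admissible then $\phi_t$ is the wave with amplitudes $h_k$. Hence
$$\mathbb E|Z(\psi)|^2\le C\Big(\sum_k\|h_k\|\Big)^2\quad\text{for all }\varepsilon,\ m,\ t.\tag{8}$$

**Proposition 3.** *If $\psi$ and $\psi'$ are admissible, then*
$$\mathbb E\,Z(\psi)\overline{Z(\psi')}\longrightarrow\int\hat\psi\,\hat q\,\hat\psi'^{\,*}\,d\theta.$$

*Proof.* By (7),
$$\mathbb E\,Z(\psi)\overline{Z(\psi')}=\sum_z\ \sum_x\phi_t(x)\,Q_\varepsilon(m-x,m-x-z)\,\phi'_t(x+z)^* .$$
Fix $z$. The matrix in the middle is $F_t(x/t)$, where
$$F_t(w)=Q_\varepsilon\big(m-[tw],\,m-[tw]-z\big).$$
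We have $|F_t|\le g(z)$, and by (A2), $F_t(w)\to R(r-\tau w,z)$ locally uniformly. Moreover, $\phi'_t(\cdot+z)$ is the wave with amplitudes $e^{-iz\cdot\theta}h'_k$. So by (5) the sum over $x$ tends to
$$\sum_k\int h_k\,R(r-\tau\nabla\lambda_k,z)\,e^{iz\cdot\theta}\,h_k'^{\,*}\,d\theta .$$
The sum over $x$ is also bounded by $g(z)\|\phi_t\|\|\phi_t'\|\le Cg(z)$. We may therefore sum the limits over $z$ by dominated convergence. By (2), the result is the stated integral. ∎

**Proof of (a).** The $j$-th component of $X_\varepsilon(x)$ is $Z(\psi)$ with $\hat\psi=e^{-ix\cdot\theta}e_j^T$, where $e_j$ is the $j$-th basis vector. Proposition 3 gives
$$\mathbb E\,X_\varepsilon(x)X_\varepsilon(x')^T\to\int e^{-i(x-x')\cdot\theta}\,\hat q\,d\theta=q(x-x').\qquad∎$$

## 5. The Gaussian limit

For a centered real random variable $Z$, put
$$D(Z)=\big|\mathbb Ee^{iZ}-e^{-\mathbb EZ^2/2}\big|.$$
We use two elementary bounds:
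$$D(Z+Z')\le D(Z)+2(\mathbb EZ'^2)^{1/2},\qquad D(Z)\le\mathbb E|Z|^3.\tag{9}$$
The first holds because $b\mapsto e^{ib}$ and $b\mapsto e^{-b^2/2}$ are 1-Lipschitz. For the second, let $b=(\mathbb EZ^2)^{1/2}$ and compare both terms of $D(Z)$ with $1-b^2/2$. The errors are at most $\mathbb E|Z|^3/6$ and $\min(b^2/2,\,b^4/8)\le b^3/4\le\mathbb E|Z|^3/4$.

**Proposition 4.** *Assume also (A3) and (A4). If $\psi$ is real and finitely supported, then $D(Z(\psi))\to0$.*

*Proof.* Let $\nu$ be the velocity distribution of the real wave $\phi_t=\psi*G_t$, and fix $\delta>0$. The constants $C$ below do not depend on $\delta$ or $\varepsilon$.

*Cutting the wave into small pieces.* Since $\nu$ is finite and has no atoms, every half-open cube of a sufficiently fine grid has mass less than $\delta^2$. Keep finitely many of these cubes and shrink them slightly. This gives disjoint compact cubes $K_1,\dots,K_J$ with
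$$\nu(K_j)<\delta^2,\qquad\nu\Big(\mathbb R^d\setminus\bigcup_jK_j\Big)<\delta^2 .$$
Choose continuous functions $f_1,\dots,f_J:\mathbb R^d\to[0,1]$ with disjoint compact supports and with $f_j=1$ on $K_j$. Put $f_0=1-\sum_{j\ge1}f_j$. Then $\int f_j^2\,d\nu<2\delta^2$ for $0\le j\le J$.

Define
$$\phi^j(x)=f_j(x/t)\,\phi_t(x),\qquad Z_j=\sum_x\phi^j(x)\,Y(m-x),\qquad S=Z_1+\dots+Z_J ,$$
so that $Z(\psi)=S+Z_0$. By (4), for all small $\varepsilon$,
$$\|\phi^j\|\le2\delta\quad(0\le j\le J),\qquad\sum_{j\ge1}\|\phi^j\|^2\le\|\phi_t\|^2\le C.\tag{10}$$

*The pieces decouple.* The supports of $\phi^1,\dots,\phi^J$ are finite and at mutual distance at least $c|t|$. Here $c>0$ and $J$ do not depend on $\varepsilon$. Applying (A3) $J-1$ times gives
$$\mathbb Ee^{iS}=\prod_{j\ge1}\mathbb Ee^{iZ_j}+o(1).$$
For distinct $i,j\ge1$, the computation in (6) gives $|\mathbb EZ_iZ_j|\le C\sum_{|z|\ge c|t|}g(z)\to0$. Hence also
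$$e^{-\mathbb ES^2/2}=\prod_{j\ge1}e^{-\mathbb EZ_j^2/2}+o(1).$$
All factors in these two products have modulus at most one. Therefore $D(S)\le\sum_{j\ge1}D(Z_j)+o(1)$.

*Conclusion.* By (9), (6), (A4) and (10),
$$D(Z(\psi))\le C\|\phi^0\|+C\sum_{j\ge1}\|\phi^j\|^3+o(1)\le C\delta+o(1).$$
Since $\delta$ is arbitrary, $D(Z(\psi))\to0$. ∎

**Proof of (b).** Every finite real linear combination of the coordinates of $X_\varepsilon$ has the form $Z(\psi)$. By Propositions 3 and 4, the finite-dimensional distributions of $X_\varepsilon$ converge to those of the centered Gaussian field with covariance $q(x-x')$.

Choose $\beta$ with $\alpha<\beta<-d/2$. By (8), $\mathbb E|X_\varepsilon(x)|^2$ is bounded uniformly in $x$ and $\varepsilon$. So $\sup_\varepsilon\mathbb E\|X_\varepsilon\|_\beta^2<\infty$. Closed balls of $\mathcal H_\beta$ are compact in $\mathcal H_\alpha$, so the laws of $X_\varepsilon$ are tight on $\mathcal H_\alpha$ by Chebyshev's inequality. Prokhorov's theorem now gives weak convergence.

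The limit is translation invariant because its covariance depends only on $x-x'$. Its image under $U(t')$ is centered Gaussian with spectral density $\hat G_{t'}\hat q\,\hat G_{t'}^*$. This equals $\hat q$, because $\hat G_{t'}P_k=e^{it'\lambda_k}P_k$. ∎

## 6. The Wigner matrix

**Proof of (c).** This is Proposition 3 in other coordinates. Since $V$ is real, $\overline{\Omega(-\theta)}=\Omega(\theta)$, so the kernels of $\Omega^{\pm1/2}$ are real. Thus $\bar a$ and $a$ are obtained from $Y(\cdot,t)$ by the Fourier multipliers $B_+$ and $B_-$ respectively. Both multipliers lie in $L^2$.

Matrix multiplication gives
$$B_\pm P_{(\sigma,\pm)}=\Pi_\sigma B_\pm,\qquad B_\pm P_{(\sigma,\mp)}=0 .$$
So the rows of $e^{-iy\cdot\theta}B_\pm$ are Fourier transforms of admissible test functions. By (2),
$$B_+\hat qB_+^*=W,\qquad B_\mp\hat qB_\pm^*=0.\tag{11}$$

Fix $y\in\mathbb Z^d$ and take $m=[r/\varepsilon-y/2]$. Then $\varepsilon m\to r$ and $m+y=[r/\varepsilon+y/2]$. Proposition 3 and (11) give
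$$\mathbb E\,\bar a(m+y,t)\,a(m,t)^T\to\int e^{-iy\cdot\theta}\,W\,d\theta,\qquad\mathbb E\,a(m+y,t)\,a(m,t)^T\to0 .$$
By (8), these Fourier coefficients are bounded uniformly in $y$ and $\varepsilon$. Hence the two Fourier series converge as distributions.

It remains to prove (3). By (a), $q$ is real, so $B_-\hat qB_-^*=\overline{W(-\theta)}$. Together with (11) this gives
$$\hat q=M\begin{pmatrix}W(\theta)&0\\0&\overline{W(-\theta)}\end{pmatrix}M^*,\qquad M=\begin{pmatrix}B_+\\B_-\end{pmatrix}^{-1}=\frac1{\sqrt2}\begin{pmatrix}\Omega^{-1/2}&\Omega^{-1/2}\\ i\Omega^{1/2}&-i\Omega^{1/2}\end{pmatrix}.$$
Both diagonal blocks commute with $\Omega$. Multiplying out gives (3). ∎

This completes the proof of the theorem.

## 7. The hypotheses of Dudnikova and Spohn

### The initial data

The conditions of [DS, §3.2] imply (A1)–(A4) as follows.

* **V2** is (A1) with $g(z)=C(1+|z|)^{-\gamma}$, $\gamma>d$.

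* **V1** gives $|Q_\varepsilon(x,x')-R(\varepsilon M,x-x')|\le C\varepsilon N_\varepsilon$ whenever $x,x'$ lie in the cube of side $N_\varepsilon\sim\varepsilon^{-\beta}$ centered at a point $M$. Here $1/2<\beta<1$, so $N_\varepsilon\to\infty$ and $\varepsilon N_\varepsilon\to0$. Taking $M=x$ and $x'=x-z$ gives the limit in (A2). By **I4**, $\hat R$ is continuous in $r$ and locally bounded uniformly in $\theta$. So $R(\cdot,z)$ is continuous.

* **V3** is (A3) with $\eta(\rho)=C(1+\rho)^{-\kappa}$. As in [DS, §8], its constants are understood to be independent of $\varepsilon$ and of the test functions. Otherwise the condition would be empty.

* **V4** bounds the fourth moments of $Y$ at $x_1,\dots,x_4$ by a constant times the sum, over permutations, of $g(x_{i_1}-x_{i_2})\,g(x_{i_3}-x_{i_4})$. As in (6),
$$\mathbb E\langle\phi,Y\rangle^4\le C\Big(\sum_{x,x'}|\phi(x)|\,g(x-x')\,|\phi(x')|\Big)^2\le C\|\phi\|^4 .$$
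Hölder's inequality gives (A4).

### The bands

Condition **E4** says that $\det\operatorname{Hess}\omega_\sigma$ does not vanish identically. Condition **E5** says that $\omega_\sigma\pm\omega_{\sigma'}$ is not constant for $\sigma\ne\sigma'$. These are conditions on each local analytic branch, which is how [DS] uses them (Lemma 2.3, and Step vi of §4.3). For $k\neq l$, the difference $\lambda_k-\lambda_l$ is, up to sign, either $2\omega_\sigma$ or $\omega_\sigma\pm\omega_{\sigma'}$ with $\sigma\neq\sigma'$. So E4 and E5 imply (N).

The converse fails. For $d=2$, $n=1$ and $\hat V=3-2\cos\theta_1$, condition (N) holds although the Hessian determinant vanishes identically.

The next proposition is not needed for the theorem. It shows that (N) cannot be weakened. In particular, nothing is lost by reading E4 and E5 branch by branch.

**Proposition 5.** *Suppose that (E) holds and (N) fails. Then there is a stationary, finitely dependent Gaussian initial field whose covariance at time $t$ has no limit as $t\to\infty$.*

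Such a field, taken independent of $\varepsilon$, satisfies all the hypotheses on the initial data, both here and in [DS]. It remains Gaussian, so its law does not converge either.

*Proof.* Suppose $\lambda_k-\lambda_l=c$ on a nonempty open subset of $O$, with $k\neq l$. Then $c\ne0$, because the $\lambda_k$ are distinct on $O$. Choose $\theta^0$ in this subset with $\sin\theta^0_1\ne0$. Choose $w\in\mathbb C^{2n}$ with $P_k(\theta^0)w\ne0$ and $P_l(\theta^0)w\ne0$.

There are real vectors $w_0,w_1$ such that $b(\theta)=w_0+e^{i\theta_1}w_1$ equals $w$ at $\theta^0$. Let
$$Y(x)=w_0\,\zeta(x)+w_1\,\zeta(x-e_1),$$
where the $\zeta(x)$ are independent standard normal variables. The covariance $q_t(z)$ at time $t$ has Fourier transform $\hat G_t\,bb^*\hat G_t^*$. By (1) and dominated convergence,
$$\lim_{T\to\infty}\frac1T\int_0^Te^{-ict}\,q_t(z)\,dt=\int e^{-iz\cdot\theta}H\,d\theta,\qquad H=\sum_{k',l'}\mathbf 1_{\{\lambda_{k'}-\lambda_{l'}=c\}}\,P_{k'}\,bb^*P_{l'}^* .$$
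Near $\theta^0$ we have $P_kHP_l^*=(P_kb)(P_lb)^*\ne0$. So this time average is nonzero for some $z$. If $q_t(z)$ converged, the average would vanish, because $c\ne0$. ∎
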